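\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Proper Harmonic Maps between Bounded Symmetric Domains]{Non-holomorphic Proper Harmonic Maps between Bounded Symmetric Domains, Smooth up to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Henkin and Novikov, a proper holomorphic self-map of an irreducible bounded symmetric domain of rank at least two is an automorphism. A conjecture attributed to Siu predicts that proper harmonic maps between such domains are holomorphic or anti-holomorphic. We prove that this fails for every pair of such domains, even for maps which are $C^\infty$ up to the boundary and generically of maximal rank. Our maps send the whole boundary to one point of the \v{S}ilov boundary. Harmonic maps with such boundary values exist exactly when the target has no factor of rank one.
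\end{abstract}
\keywords{Proper harmonic map, bounded symmetric domain, Bergman metric, boundary regularity, Runge approximation}
\subjclass[2020]{Primary 58E20; Secondary 32M15, 32H35, 31C12}
\maketitle

\section{Introduction}

\noindent Let $D$ and $\Omega$ be bounded domains with their Bergman metrics, and let $\tau(f)$ be the tension field of a map $f:D\to\Omega$. Given $\varphi:\partial D\to\partial\Omega$, a solution $f\in C(\overline D)$ of
\begin{equation}\label{e1.1}
\begin{cases}\tau(f)=0&\text{in }D,\\ f=\varphi&\text{on }\partial D\end{cases}
\end{equation}
is a proper harmonic map. Holomorphic and anti-holomorphic maps are harmonic. Siu \cite{Siu} proved a converse for maps of sufficiently large rank from compact K\"ahler manifolds to suitably negatively curved ones. In the noncompact problem \eqref{e1.1}, one hopes that boundary regularity can take the place of compactness. It does so for functions on the ball, where Graham \cite{Gr} showed that Bergman-harmonic functions smooth up to the boundary are pluriharmonic.

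In rank one, problem \eqref{e1.1} was studied by Li and Tam \cite{LT} for real hyperbolic spaces and by Donnelly \cite{Do} in general. Li and Ni \cite{LN} proved that proper harmonic maps between balls are holomorphic or anti-holomorphic under boundary regularity and additional boundary conditions; see also \cite{LS}, \cite{BD}. In higher rank, proper holomorphic maps are rigid with no boundary condition at all. The following theorem is due to Tsai \cite{Ts}, and to Henkin and Novikov \cite{HN} for self-maps.

\begin{theorem}\label{t1.1}
Let $D$ and $\Omega$ be irreducible bounded symmetric domains with $\operatorname{rank}D\ge\operatorname{rank}\Omega\ge2$. If $f:D\to\Omega$ is proper and holomorphic, then the ranks are equal and $f$ is a totally geodesic embedding.
\end{theorem}

The harmonic counterpart is a conjecture usually attributed to Siu (compare \cite{LN}): \emph{a proper harmonic map between irreducible bounded symmetric domains of rank at least two is holomorphic or anti-holomorphic.} If $\Omega$ is large enough to contain $D\times D$, the map $z\mapsto(z,\bar z)$ is an obvious exception. The real question therefore concerns the range of Theorem \ref{t1.1}, and above all self-maps. Kim and Seo \cite{KS} have studied the holomorphicity of totally geodesic maps. Akutagawa and Matsumoto \cite{AM} have constructed harmonic maps from the bidisc to hyperbolic space which are proper only at the distinguished boundary.

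All bounded symmetric domains below are taken in their Harish-Chandra realizations, and $\mathcal U(\Omega)$ is the \v{S}ilov boundary of $\Omega$. Our main theorem disproves the conjecture for every pair of domains, in the class $C^\infty(\overline D)$.

\begin{theorem}\label{t1.2}
Let $D$ be a bounded symmetric domain with $\dim_\C D\ge2$, let $\Omega$ be an irreducible bounded symmetric domain of rank at least two, and let $\zeta\in\mathcal U(\Omega)$. There is a proper harmonic map $f:D\to\Omega$ such that
\begin{enumerate}
\item[(i)] $f\in C^\infty(\overline D)$, and $f-\zeta$ vanishes to infinite order on $\partial D$;
\item[(ii)] $df$ has real rank $\min\{\dim_\R D,\dim_\R\Omega\}$ on a dense open set;
\item[(iii)] $f$ is neither holomorphic nor anti-holomorphic.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For $D=\Omega$ the map is a local diffeomorphism on a dense open set, so a rank hypothesis as in \cite{Siu} does not restore the conjecture. The theorem makes no assertion about self-maps with nondegenerate boundary values. For certain targets of rank three, Corollary \ref{c5.2} gives examples which are embeddings of $\overline D$.

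\medskip

We derive Theorem \ref{t1.2} from a statement in which the source carries no complex structure.

\begin{theorem}\label{t1.3}
Let $M$ be a homogeneous Cartan--Hadamard manifold of dimension $n\ge3$, and let $\rho$ be the distance from a point of $M$. Let $\Omega$ and $\zeta$ be as in Theorem \ref{t1.2}. There is a harmonic map $f:M\to\Omega$ such that
\begin{enumerate}
\item[(i)] the vector-valued function $f-\zeta$ satisfies $|\nabla^q(f-\zeta)|\le C_{q,\nu}e^{-\nu\rho}$ for all integers $q,\nu\ge0$;
\item[(ii)] $df$ has rank $\min\{n,\dim_\R\Omega\}$ on a dense open set.
\end{enumerate}
\end{theorem}

The map $f$ lies at bounded distance from a map $F=\gamma\exp(u)\cdot0$. Here $u$ is a harmonic function with values in a Cartan subspace, and $\gamma$ is an automorphism of $\Omega$ which changes only near a system of walls in $M$. A change of $\gamma$ in the root group of $\alpha$ produces almost no tension if $\alpha(u)$ is very large on the wall. The maximum principle restricts such conditions on walls which enclose a cell. We show that they can all be met if every cell has two windows on which only one root is constrained, the two roots being independent. When $\Omega$ is irreducible of rank at least two, this leaves enough freedom to drive $F$ to $\zeta$ along every path to infinity.

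\begin{remark}
Several ingredients come from earlier work. Runge approximation was used to construct proper harmonic maps into Euclidean spaces by Greene and Wu \cite{GW}; for approximation on unbounded sets see \cite{BG}. Quantitative approximation is deduced from propagation of smallness by duality, as in R\"uland and Salo \cite{RS}. The description of harmonic maps of large energy by flats joined through unipotent elements is familiar on Riemann surfaces \cite{HTTW}, \cite{DuW}, \cite{KNPS}. The passage from $F$ to $f$ is the method of Ding and Wang \cite{DW}.
\end{remark}

Section 2 constructs the walls and proves an approximation theorem with a growth bound. Theorem \ref{t1.3} is proved in Section 3, and Theorem \ref{t1.2} in Section 4. Section 5 treats targets with a ball factor and embeddings into domains of rank three.

\section{Harmonic Approximation on a System of Walls}

\noindent Let $M$ be as in Theorem \ref{t1.3}. We identify $M$ with $\R^n$ by normal coordinates at the base point, and write $x=\rho\theta=(\rho,\theta)$ with $\theta\in S=S^{n-1}$. Put $B_s=\{\rho<s\}$. A \emph{cap} is an open ball for the round distance $d_S$ on $S$. The letters $c,C$ denote positive constants which may change from line to line.

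The metric of $M$ is real analytic, and local elliptic estimates are uniform by homogeneity. We use three standard facts.
\begin{enumerate}
\item[(M1)] The metric dominates the Euclidean metric, and its coefficients and Christoffel symbols are $O(e^{C\rho})$. This follows from the Jacobi equation, since the curvature is nonpositive and is bounded together with its covariant derivative.
\item[(M2)] The Green function satisfies $0<\cG(x,y)\le Cd(x,y)^{2-n}$, and $|\nabla_x\cG|\le Cd(x,y)^{1-n}$ for $d(x,y)\le1$. We write $\cG\mu$ for the potential of $\mu$, so that $\Delta\cG\mu=-\mu$.
\item[(M3)] (Three balls inequality; see \cite{ARRV}.) There is $\vartheta\in(0,1)$ such that, if $s\le1$ and $h$ is harmonic with $|h|\le1$ on $B(y,10s)$, then
$\sup_{B(y,3s)}|h|\le C(\sup_{B(y,s)}|h|)^\vartheta$.
\end{enumerate}

The first lemma is needed only for the statement on the rank.

\begin{lemma}\label{l2.1}
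There are an even integer $k\ge2$, a number $s_0\in(0,1/10)$ and a homogeneous Euclidean harmonic polynomial $P$ of degree $k$, even in each variable, with the following property. For each coordinate vector $\mathbf e_i$ one has $P(\pm\mathbf e_i)<0$, and $P>0$ on the boundaries of the caps $\kappa_i^\pm$ of radius $s_0$ centered at $\pm\mathbf e_i$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the Gegenbauer polynomial of index $(n-2)/2$, normalized by $Z_k(1)=1$. As $k\to\infty$, $Z_k\to0$ uniformly on $[-1/2,1/2]$, and $Z_k(\cos(z/k))$ tends to a positive multiple of the Bessel function $J_{(n-3)/2}(z)$ for each $z>0$ \cite[Theorems 7.32.2 and 8.1.1]{Sz}. Fix $z$ where this Bessel function is negative. For large even $k$, take $s_0=z/k$ and $P(x)=-|x|^k\sum_iZ_k(x_i/|x|)$.
\end{proof}

Solve $\Delta\phi=0$ near $0\in M$ by the Cauchy--Kovalevskaya theorem, with the Cauchy data of $P$ on $\{x_1=0\}$. The lowest order term of $\phi$ is a Euclidean harmonic polynomial, and is determined by its Cauchy data. Hence $\phi=P+O(\rho^{k+1})$. In the same way we obtain harmonic functions $\phi_i=x_i+O(\rho^2)$. Multiplying the metric by a constant does not affect Theorem \ref{t1.3}. After doing so with a large constant and renormalizing $\phi$ and $\phi_i$, we may assume that they are harmonic on $B_2$ and that
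\begin{equation}\label{e2.1}
\phi\ge c\rho^k\quad\text{on }(0,2)\times\Gamma_1,\qquad \Gamma_1:=\bigcup_{i,\pm}\partial\kappa_i^\pm .
\end{equation}

Put $s_j=10^{-j}s_0$. We construct sets $\Gamma_1\subset\Gamma_2\subset\cdots$ in $S$, and call the components of $S\setminus\Gamma_j$ the \emph{regions of level $j$}. Each $\Gamma_j$ will be a union of $O(3^j)$ boundaries of caps with radii in $[s_j,1]$. These boundaries will be at mutual distance at least $s_j$, and each region of level $j$ will contain a cap of radius $s_j$. All this holds for $j=1$.

Given $\Gamma_j$, choose a cap of radius $s_j$ in each region $\omega$ of level $j$. Take two caps of radius $s_{j+1}$ whose centers lie on opposite sides of its center, at distance $s_j/2$ from it. These are the two \emph{windows} of $\omega$, and we call them windows of level $j$. Adding their boundaries to $\Gamma_j$ gives $\Gamma_{j+1}$, which again has the stated properties. A window of level $j$ is a region of level $j+1$, and its distance from $\Gamma_j$ is at least $4s_{j+1}$. Define
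\[
\Sigma=\overline{B_1}\cup\bigcup_{j\ge1}\Big(\big([j,j+1]\times\Gamma_j\big)\cup\big(\{j+1\}\times S\big)\Big),
\]
and put $\hat\kappa=\{j+1\}\times\kappa$ for a window $\kappa$ of level $j$.

Let $\fa$ be a Euclidean vector space. Suppose that each window $\kappa$ carries a linear form $\alpha_\kappa$ on $\fa$, taken from a fixed finite set, and that
\begin{equation}\label{e2.2}
\text{the forms on the two windows of any region are linearly independent.}
\end{equation}
For $x\in\Sigma$ and $H\in\fa$, let $|H|_x=|\alpha_\kappa(H)|$ if $x\in\hat\kappa$, and let $|H|_x=|H|$ if $x$ lies in no $\hat\kappa$.

Growth will be measured by $\Lambda_p(\rho)=\exp\exp\exp(p\rho)$. For $0<p<p'$ and any $C$,
\begin{equation}\label{e2.3}
\Lambda_p(\rho+C)^{C(1+\rho)}=o(\Lambda_{p'}(\rho)),\qquad e^{C\rho}\log\Lambda_{p'}(\rho+C)=o(\Lambda_p(\rho))
\end{equation}
as $\rho\to\infty$. We can now state the result of this section. It is essential that $b$ does not depend on $a$.

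\begin{theorem}\label{t2.2}
There is $b>0$, depending only on $M$ and $\Sigma$, with the following property. Let $a\ge1$ and $m=\log\Lambda_a(\rho)=\exp(e^{a\rho})$. Let $v\in C^\infty(M,\fa)$ be harmonic on $B_1$, with $|v|+|\Delta v|\le Ce^{C\rho}m$. Then for each $\eta>0$ there is a harmonic function $u:M\to\fa$ such that
\begin{enumerate}
\item[(i)] $|u(x)-v(x)|_x\le\eta\min(1,\rho)^{k+1}m$ for all $x\in\Sigma$;
\item[(ii)] $|u|+|du|=O(\Lambda_b(\rho))$ on $M$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The components of $M\setminus\Sigma$ are the \emph{cells} $Q=(j,j+1)\times\omega$, where $\omega$ is a region of level $j$. For such a cell put
\[
Q[t]=[j+t,j+1-t]\times\{\theta\in\omega:d_S(\theta,\Gamma_j)\ge t\}.
\]
For $t\le s_j/3$ the second factor is the complement in $S$ of finitely many caps with disjoint closures. Since $n\ge3$, the set $Q[t]$ is then connected. We use sequences
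\begin{equation}\label{e2.4}
t_j=t_0e^{-Aj}\le s_{j+2}/100,
\end{equation}
and write $K_j$ for the union of the sets $Q[4t_j]$ over the cells of level $j$.

\begin{lemma}\label{l2.3}
Let $v$ and $\eta$ be as in Theorem \ref{t2.2}. There are a sequence \eqref{e2.4} and a continuous function $\tilde v$ such that $|\tilde v-v|\le\eta m$ on $M$, and such that the distribution $\Delta\tilde v$ is a function which is $O(e^{C\rho}m)$ and vanishes outside $\bigcup_jK_j$.
\end{lemma}

\begin{proof}
Choose $a_1\ge a$ with $|\Delta v|\le Cw$, where $w=e^{a_1\rho}m$, and put $\sigma=e^{-a_1\rho}$. On $B(y,\sigma(y))$ the functions $\sigma$, $m$, $w$ are uniformly comparable to their values at $y$. Let $\psi$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
\[
\mathcal Kh(x)=\int_M\cG(x,y)\,\psi\Big(\frac{d(x,y)}{\sigma(y)}\Big)h(y)\,dy .
\]
Then $\Delta\mathcal Kh=-h+\mathcal Eh$. By (M2), the kernel of $\mathcal E$ is bounded by $C\sigma(y)^{-n}$, and it is supported where $d(x,y)\le\sigma(y)$.

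Let $U=M\setminus(B_1\cup\bigcup_jK_j)$. By (M1), $U\cap\{j\le\rho\le j+1\}$ has volume at most $Ce^{Cj}t_j$. Given $\eta_1>0$, we can therefore take $A$ so large and $t_0$ so small that $\operatorname{vol}(U\cap B(x,1))\le\eta_1\sigma(x)^n$ for all $x$. The integral of $d(x,\cdot)^{2-n}$ over a subset $U_1$ of $B(x,1)$ is at most $C\operatorname{vol}(U_1)^{2/n}$. Hence $|h|\le w1_U$ implies
\[
|\mathcal Eh|\le C\eta_1w,\qquad|\mathcal Kh|\le C\eta_1^{2/n}\sigma^2w\le C\eta_1^{2/n}m,
\]
with $C$ independent of $\eta_1$. For small $\eta_1$, the Neumann series gives a solution of $h=1_U(\Delta v+\mathcal Eh)$ with $|h|\le Cw1_U$. Put
\[
\tilde v=v+\mathcal Kh+\cG(1_{B_1}\mathcal Eh).
\]
Then $|\tilde v-v|\le C\eta_1^{2/n}m$. Moreover $\Delta\tilde v=\Delta v-h+(1-1_{B_1})\mathcal Eh$ is $O(w)$ and vanishes on $U$ and on $B_1$.
\end{proof}

\begin{lemma}\label{l2.4}
There is $b_0>0$, depending only on $M$ and $\Sigma$, such that for every sequence \eqref{e2.4} the following holds with some numbers $p_j=C\exp(e^{b_0j})$. Let $Q=(j,j+1)\times\omega$ be a cell, let $\kappa$ be a window of $\omega$, and let $Q'=(j+1,j+2)\times\kappa$. For each real measure $\mu$ on $Q[4t_j]$ and each $\eta\in(0,1/2)$, there is a real measure $\mu'$ on $Q'[4t_{j+1}]$ with
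\[
\|\mu'\|\le\eta^{-p_j}\|\mu\|,\qquad|\cG(\mu-\mu')|\le\eta\|\mu\|\quad\text{on }B_j\cup(\Sigma\setminus\hat\kappa).
\]
\end{lemma}

\begin{proof}
Let $\theta_\kappa$ be the center of $\kappa$, and let $\frac12\kappa$ be the concentric cap of half the radius. Let $O$ be the interior of
\[
Q[t_j]\cup Q'[t_{j+1}]\cup\big([j+\tfrac12,j+\tfrac32]\times\tfrac12\kappa\big).
\]
Its distance from $B_j\cup(\Sigma\setminus\hat\kappa)$ is at least $ct_{j+1}$.

We join a point $y\in Q[4t_j]$ to $y'=(j+\frac32,\theta_\kappa)$ inside $O$. In this paragraph the constants depend only on $M$ and $\Sigma$. First move $\rho$ and $\theta$ at unit speed away from the nearest boundary points of $(j,j+1)$ and of $\omega$, each as long as its distance from that boundary is less than $s_j/3$. At time $t$ the point is at distance at least $c(t_j+t)$ from $M\setminus O$, and its speed in $M$ is at most $Ce^{Cj}$. It arrives in the connected set
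\[
Q[s_j/3]\cup\big([j+\tfrac12,j+\tfrac32]\times\{\theta_\kappa\}\big).
\]
This set contains $y'$, lies in $B_{j+2}$, and has distance at least $cs_j$ from $M\setminus O$. A maximal $c's_j$-separated subset of it has at most $Ce^{Cj}$ points. We obtain a chain of balls $B(y_i,r_i)$, $0\le i\le n_j$, with
\[
B(y_{i+1},r_{i+1})\subset B(y_i,3r_i),\qquad B(y_i,10r_i)\subset O,\qquad n_j\le C_1e^{C_1j}\log(1/t_j),
\]
whose first ball lies in $Q'[4t_{j+1}]$ and whose last ball contains $y$. Repeating balls if necessary, we take $n_j$ to depend only on $j$.

Let $h$ be harmonic on $O$ with $\sup_O|h|=1$, and let $h_0$ be the supremum of $|h|$ on $Q'[4t_{j+1}]$. Iterating (M3) gives $|h(y)|\le Ch_0^{1/p}$ with $p=\vartheta^{-n_j}$. For $\eta_1>0$, either the right side is at most $\eta_1$, or $(C/\eta_1)^ph_0\ge1$. Thus every bounded harmonic function $h$ on $O$ satisfies
\[
\Big|\int h\,d\mu\Big|\le\eta_1\|\mu\|\sup_O|h|+(C/\eta_1)^p\|\mu\|\sup_{Q'[4t_{j+1}]}|h| .
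\]
By the Hahn--Banach theorem, a functional dominated by a sum of two seminorms is a sum of two functionals dominated by the respective seminorms. The second functional is given by a measure $\mu'$ on $Q'[4t_{j+1}]$ with $\|\mu'\|\le(C/\eta_1)^p\|\mu\|$, and then
\[
\Big|\int h\,d(\mu-\mu')\Big|\le\eta_1\|\mu\|\sup_O|h|.
\]
Take $\eta_1=c\eta t_{j+1}^{n-2}$ and $h=\cG(x,\cdot)$ with $x\in B_j\cup(\Sigma\setminus\hat\kappa)$. By (M2) this gives the bound for the potential. Finally, with constants now depending on $A$ and $t_0$, we have $C/\eta_1\le\eta^{-Cj}$ and $Cjp\le\exp(Cje^{C_1j})$. So $b_0=C_1+1$ works.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2.2}.}

\begin{proof}
Assume $\eta<1$. Take $\tilde v$ from Lemma \ref{l2.3}, and let $\sigma_j$ be the restriction of $\Delta\tilde v$ to $K_j$. Starting from $\mu_0'=0$, we define $\fa$-valued measures $\mu_j=\sigma_j+\mu_{j-1}'$ on $K_j$ and $\mu_j'$ on $K_{j+1}$.

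Let $Q$ be a cell of level $j$ whose region has windows $\kappa$ and $\tilde\kappa$. By \eqref{e2.2}, $\fa=\ker\alpha_\kappa+\ker\alpha_{\tilde\kappa}$. So $\mu_j|_Q=\mu_\kappa+\mu_{\tilde\kappa}$, where the summands take values in the respective kernels and have mass at most $C\|\mu_j|_Q\|$. Apply Lemma \ref{l2.4}, with the window $\kappa$ and the parameter $c2^{-j}\eta/(3+\|\mu_j\|)$, to the components of $\mu_\kappa$ in an orthonormal basis of $\ker\alpha_\kappa$. This gives a $\ker\alpha_\kappa$-valued measure $\mu'_\kappa$. Let $\mu_j'$ be the sum of the $\mu_\kappa'$ over all windows of level $j$.

On $\hat\kappa$ the only term not controlled by Lemma \ref{l2.4} is $\cG(\mu_\kappa-\mu'_\kappa)$, and $\alpha_\kappa$ annihilates it. Hence, for small $c$,
\begin{equation}\label{e2.5}
|\cG(\mu_j-\mu_j')|\le2^{-j}\eta\ \text{ on }B_j,\qquad|\cG(\mu_j-\mu_j')(x)|_x\le2^{-j}\eta\ \text{ on }\Sigma .
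\end{equation}
Put $u=\tilde v+\sum_j\cG(\mu_j-\mu_j')$. On each ball a tail of this series converges uniformly, and each term is continuous near $\Sigma$. Since $\Delta u=\sum_j(\sigma_j-\mu_j+\mu'_j)=0$, the function $u$ is harmonic. Also $|u-v|_x\le C\eta m$ on $\Sigma$, with $C$ independent of $\eta$.

Let $\ell_j=\log(3+\|\mu_j\|+\|\mu'_{j-1}\|)$. Then $\ell_{j+1}\le Cp_j(\ell_j+e^{aj})$. By induction,
\[
\ell_j\le(Cp_j)^je^{aj}\le C\exp(e^{(b_0+1)j}).
\]
By (M1), (M2) and \eqref{e2.5}, the $L^1$ norm of $u$ on $B_j$ is at most $Ce^{Cj}(m(j)+\sum_{i\le j}e^{\ell_i})$. Interior estimates and \eqref{e2.3} give (ii) with $b=b_0+2$.

It remains to obtain the factor $\min(1,\rho)^{k+1}$. Let $\mathcal J$ be the space of $k$-jets at $0$ of compactly supported smooth $\fa$-valued functions which are harmonic on $B_1$. Apply what has been proved to functions representing a basis of $\mathcal J$. A sufficiently close approximation gives fixed harmonic functions $u_1,\dots,u_s$ whose jets form a basis of $\mathcal J$, which satisfy (ii), and which have $|u_i|_x\le Cm$ on $\Sigma$. The jet of $u-v$ lies in $\mathcal J$ and is $O(\eta)$. We make it zero by subtracting from $u$ a combination of the $u_i$ with coefficients $O(\eta)$. Interior estimates and Taylor's formula then give $|u-v|\le C\eta\rho^{k+1}$ on $\overline{B_1}$. Replacing $\eta$ by $\eta/C$ proves (i).
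\end{proof}

\section{Proof of Theorem \ref{t1.3}}

\noindent Write $\Omega=G/K$, where $G$ is the identity component of $\operatorname{Aut}(\Omega)$ and $K$ fixes $0$. Let $\mathfrak g=\mathfrak k+\fp$ be the Cartan decomposition, and let $r\ge2$ be the rank. We recall the structure theory that we need; see \cite{KW}, \cite[\S\S9--10]{Lo} and \cite[Chapters V and X]{FK}.

The Cayley transform at $\zeta$ maps $\Omega$ onto a Siegel domain over a simple Euclidean Jordan algebra of rank $r$ with unit $\zeta$. By the classification of these algebras, each contains the real symmetric $r\times r$ matrices as a subalgebra with the same unit. So we may regard the complex symmetric matrices as a linear subspace of the ambient space of $\Omega$, with $I=\zeta$. The Siegel half space $\mathfrak H_r=\{Z=Z^t:\operatorname{Im}Z>0\}$ embeds in $\Omega$ by
\begin{equation}\label{e3.1}
\iota(Z)=\zeta-2\sqrt{-1}\,(Z+\sqrt{-1}\,I)^{-1},
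\end{equation}
equivariantly for an embedding $\mathfrak{sp}(2r,\R)\subset\mathfrak g$. The diagonal subalgebra $\fa$ is maximal abelian in $\fp$. It has linear coordinates $\varepsilon_1,\dots,\varepsilon_r$ such that $\exp(H)\cdot0=\iota(\sqrt{-1}\operatorname{diag}(e^{2\varepsilon_i(H)}))$.

The positive restricted roots are $\varepsilon_i-\varepsilon_l$ $(i<l)$, $\varepsilon_i+\varepsilon_l$ $(i\le l)$, and possibly the $\varepsilon_i$. Their root spaces span a nilpotent algebra $\mathfrak n$, and $N=\exp\mathfrak n$ fixes $\zeta$. The space $\mathfrak v=\sum_{i\le l}\mathfrak g_{\varepsilon_i+\varepsilon_l}$ is abelian and is normalized by every $\mathfrak g_{\varepsilon_l-\varepsilon_i}$. Let $E_{li}$ be the matrix units. Let $T_i\in\mathfrak g_{2\varepsilon_i}$ and $L_{li}\in\mathfrak g_{\varepsilon_l-\varepsilon_i}$ $(l\ne i)$ be the generators of
\[
Z\mapsto Z+tE_{ii}\qquad\text{and}\qquad Z\mapsto(I+tE_{li})Z(I+tE_{il}),
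\]
and put $T=\sum_iT_i$.

We label each window by one of the $T_i$ or $L_{li}$. Divide the levels $1,2,\dots$ into consecutive blocks of length $r+1$. For a region $\omega$ whose level is the first of a block, consider the chains
\begin{equation}\label{e3.2}
\omega\supset\kappa_1\supset\dots\supset\kappa_{r+1}
\end{equation}
in which each term is a window of the preceding one. They are labelled successively as follows.
\begin{enumerate}
\item[1)] For $q\le r-1$, the two choices of $\kappa_q$ receive two different labels $T_i$ which do not occur on $\kappa_1,\dots,\kappa_{q-1}$.
\item[2)] Now exactly one index $l$ is unused. Fix $i\ne l$. The two choices of $\kappa_r$ receive $T_l$ and $L_{li}$.
\item[3)] The two choices of $\kappa_{r+1}$ receive $T_l$ and $T_i$.
\end{enumerate}
All remaining pairs of windows receive $T_1$ and $T_2$. Let $\alpha_\kappa$ be the root of the label of $\kappa$. Then \eqref{e2.2} holds. With $b$ from Theorem \ref{t2.2}, we set
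\begin{equation}\label{e3.3}
\delta(\rho)=\delta_0/\Lambda_{b+1}(\rho),\qquad R_j=\Lambda_{b+2}(j),\qquad m=\log\Lambda_{b+4}(\rho).
\end{equation}
Here $\delta_0>0$ is so small that $\delta(j)\le s_{j+2}/10$ for all integers $j\ge0$ and $6\rho\delta(\rho)\le\min(1,\rho)$. It will be decreased once more in Lemma \ref{l3.1}.

Let $n_1=\min\{n,\dim\mathfrak n\}$ and $n_2=\min\{n,\dim\fp\}$. Choose root vectors $V_i\in\mathfrak g_{\beta_i}\subset\mathfrak n$, $1\le i\le n_1$, whose projections $\overline V_i$ to $\fp$ are orthonormal. Since $n_2-n_1\le r$, we can also choose a linear map $\ell:\R^n\to\fa$ of rank $n_2-n_1$ which depends only on $x_{n_1+1},\dots,x_{n_2}$.

We distinguish the following subsets of $\Sigma$, where $\kappa$ is a window of level $j$:
\begin{gather*}
W_0=(0,\infty)\times\Gamma_1,\qquad W_\kappa=\hat\kappa\cup\big([j+1,\infty)\times\partial\kappa\big),\\
W_*=\big(\Sigma\cap\{\rho\ge2\}\big)\setminus\textstyle\bigcup_\kappa\hat\kappa .
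\end{gather*}
We \emph{attach} all positive roots to the points of $W_0$, the root $\alpha_\kappa$ to the points of $W_\kappa$, and all roots $\varepsilon_i+\varepsilon_l$ to the points of $W_*$. A root is \emph{allowed at $x$} if it is attached to a point $x'$ with $|x-x'|\le3\rho\delta(\rho)$, where $\rho=|x|$.

\begin{lemma}\label{l3.1}
There are harmonic functions $u,u':M\to\fa$ which are $O(\Lambda_b)$ together with their differentials, and which satisfy
\[
u=PH_0+O(\rho^{k+1}),\qquad u'=\ell+O(\rho^2)
\]
at $0$, where $\varepsilon_i(H_0)=r+1-i$. Moreover, if $\delta_0$ is small and $\alpha$ is allowed at $x$, then
\begin{equation}\label{e3.4}
\alpha(u(x))\ge c\min(1,\rho)^km,\qquad|\alpha(u'(x))|\le C\min(1,\rho)\,m .
\end{equation}
\end{lemma}

\begin{proof}
Define $H_1$ by $\varepsilon_i(H_1)=i$. Every positive root is at least $1$ on $H_0$. A negative root $\alpha_\kappa$ has the form $\varepsilon_l-\varepsilon_i$ with $l>i$, so it is at least $1$ on $H_1$. The roots $\varepsilon_i+\varepsilon_l$ are at least $2$ on the segment $[H_0,H_1]$.

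The sets $W_0$ and $W_\kappa$ are pairwise disjoint, and near radius $\rho$ their mutual distances are at least $c10^{-\rho}$. So there is a smooth map $H:M\to[H_0,H_1]$, with first and second derivatives $O(e^{C\rho})$, which equals $H_1$ on each $W_\kappa$ with $\alpha_\kappa$ negative, and equals $H_0$ on the other $W_\kappa$, on $W_0$ and on $B_{3/2}$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $B_1$ and supported in $B_{3/2}$. Put
\[
v=\big(\psi\phi+(1-\psi)m\big)H,\qquad v'=\psi\,\ell(\phi_1,\dots,\phi_n).
\]
If $\alpha$ is attached to $x$, then $\alpha(v(x))\ge c\min(1,\rho)^km$ by \eqref{e2.1}, and $|\alpha(\cdot)|\le C|\cdot|_x$. Apply Theorem \ref{t2.2} to $v$ and $v'$, with $a=b+4$ and small $\eta$. We obtain $u$ and $u'$ with the stated expansions and growth, and \eqref{e3.4} holds for attached roots.

Now $|du|\le C\min(1,\rho)^{k-1}\Lambda_b$. If $|x-x'|\le3\rho\delta(\rho)$, then (M1) and \eqref{e2.3} give
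\[
|u(x)-u(x')|\le C\delta_0\min(1,\rho)^k,\qquad|u'(x)-u'(x')|\le C\delta_0\min(1,\rho).
\]
The values of $\rho$, and those of $m$, at $x$ and $x'$ are uniformly comparable. Since $u$ and $u'$ do not depend on $\delta_0$, \eqref{e3.4} follows for allowed roots when $\delta_0$ is small.
\end{proof}

Fix $\delta_0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For a cap $\kappa$ with center $\theta_\kappa$ and radius $s_\kappa$, and for $j\ge1$, put
\[
\chi_\kappa=\chi\Big(\frac{s_\kappa-d_S(\theta,\theta_\kappa)}{\delta(\rho)}\Big),\qquad\chi_j=\chi\Big(\frac{\rho-j-1}{\delta(\rho)}\Big).
\]
For a window $\kappa$ of level $j$, let $Y_\kappa=R_jT_i$ if its label is $T_i$, and let $Y_\kappa=L_{li}$ if its label is $L_{li}$. For a parameter $\lambda\ge4$, define smooth maps $M\to G$ by
\begin{align*}
\gamma_0&=\exp\Big(\lambda^{-1/2}\chi(\lambda\rho-2)\sum_{i=1}^{n_1}\big(\chi_{\kappa_i^+}-\chi_{\kappa_i^-}\big)V_i\Big),\\
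\gamma_j&=\exp\Big(\chi_j\big(1-\sum_\kappa\chi_\kappa\big)R_jT\Big)\prod_\kappa\exp(\chi_j\chi_\kappa Y_\kappa),\qquad j\ge1 .
\end{align*}
Here $\kappa$ runs over the windows of level $j$, and at each point at most one of the functions $\chi_j\chi_\kappa$ is nonzero. Since $\gamma_j$ is the identity on $B_j$, the product $\gamma=\gamma_0\gamma_1\gamma_2\cdots$ is locally finite. Our approximate solution is
\begin{equation}\label{e3.5}
F_\lambda=\gamma\exp(u_\lambda)\cdot0,\qquad u_\lambda=\lambda^ku+\lambda^{1/2}u' .
\end{equation}
From now on constants are independent of $\lambda$ unless they carry it as an index.

\begin{lemma}\label{l3.2}
One has $|F_\lambda-\zeta|\le C/\Lambda_{b+1}(\rho)$ and $d_\Omega(F_\lambda,0)\le C_\lambda\Lambda_b(\rho)$.
\end{lemma}

\begin{proof}
Fix $x$. For the first estimate we may assume that $\rho$ is large. The product $\gamma_1\cdots\gamma_p$ acts on $\mathfrak H_r$ by $Z\mapsto X_p+h_pZh_p^t$ with real matrices $X_p$ and $h_p$. Multiplication on the right by $\exp(tT_i)$ adds $thE_{ii}h^t$ to $X$ and leaves $h$ unchanged. Multiplication on the right by $\exp(tL_{li})$ replaces $h$ by $h(I+tE_{li})$ and leaves $X$ unchanged. Hence
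\[
0\le X_1\le X_2\le\cdots,\qquad\|h_p^{-1}\|\le2^p .
\]
Let $X$ be the final value of $X_p$. Choose a block whose first level $j$ satisfies $\rho-2r-4\le j\le\rho-r-3$. Then $\chi_p(x)=1$ for $p\le j+r+1$. We claim that
\begin{equation}\label{e3.6}
X\ge\tfrac13\,4^{-\rho}R_jI .
\end{equation}

Suppose first that at some level $p\in[j,j+r+1]$ all $\chi_\kappa(x)$ vanish. Then $\gamma_p=\exp(R_pT)$, so $X\ge R_ph_{p-1}h_{p-1}^t$, and \eqref{e3.6} holds.

Otherwise there are windows $\kappa_1,\dots,\kappa_{r+2}$ of levels $j,\dots,j+r+1$ with $\chi_{\kappa_q}(x)>0$. For $q\le r+1$, the point $\theta$ is within $\delta(\rho)$ of $\kappa_{q+1}$, whose distance from $\partial\kappa_q$ exceeds $2\delta(\rho)$. Hence $\chi_{\kappa_q}(x)=1$ and $\kappa_{q+1}\subset\kappa_q$. So $\kappa_1,\dots,\kappa_{r+1}$ form a chain \eqref{e3.2}, and
\[
\gamma_j\cdots\gamma_{j+r}=\exp Y_{\kappa_1}\cdots\exp Y_{\kappa_{r+1}} .
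\]
By the labelling rule, the translation part of this product is at least
\[
R_j\Big(\sum_{p\ne l}E_{pp}+ww^t\Big),
\]
where $w=\mathbf e_i+\mathbf e_l\in\R^r$ if the last two labels are $L_{li}$ and $T_i$, and $w=\mathbf e_l$ in the other cases. The matrix in parentheses is at least $I/3$. Thus $X\ge\frac13R_jh_{j-1}h_{j-1}^t$, which proves \eqref{e3.6}.

By \eqref{e2.3} and \eqref{e3.6}, $X\ge\Lambda_{b+1}(\rho)I$ for large $\rho$. We have $F_\lambda(x)=\gamma_0\iota(Z)$ with $\operatorname{Re}Z=X$, whatever the value of $u_\lambda(x)$. Since $\operatorname{Re}\langle(Z+\sqrt{-1}I)\xi,\xi\rangle=\langle X\xi,\xi\rangle$ for $\xi\in\C^r$, formula \eqref{e3.1} gives $|\iota(Z)-\zeta|\le C/\Lambda_{b+1}$. The elements $\gamma_0(x)$ lie in a compact subset of $N$, so they fix $\zeta$ and are uniformly Lipschitz on $\overline\Omega$. This proves the first estimate.

For the second, $d_\Omega(\gamma_j\cdot0,0)\le C\log R_j$ for $j\ge1$. Hence
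\[
d_\Omega(F_\lambda,0)\le C(1+\rho)\log\Lambda_{b+2}(\rho)+C|u_\lambda|\le C_\lambda\Lambda_b(\rho).\qedhere
\]
\end{proof}

\begin{lemma}\label{l3.3}
For all large $\lambda$,
\[
|\tau(F_\lambda)|\le C\lambda^{3/2}e^{-\lambda\rho}\ \text{ on }B_1,\qquad|\tau(F_\lambda)|\le C\lambda^{-1}e^{-m}\ \text{ on }M\setminus B_1 .
\]
\end{lemma}

\begin{proof}
Let $\varpi=\gamma^{-1}d\gamma$. On $B_1$ we have $\gamma=\gamma_0$, so $\varpi$ takes values in $\mathfrak n$ there. We claim that, near any point $x$ with $\lambda\rho>3$, the form $\varpi$ takes values in the sum of the $\mathfrak g_\alpha$ with $\alpha$ allowed at $x$.

Give the caps $\kappa_i^\pm$ level $0$. Consider these caps together with the windows of the levels $j$ for which $\rho\ge j+1-\delta(\rho)$. Call one of them \emph{active} if $d_S(\theta,\partial\kappa)\le\delta(\rho)$. By the separation of their boundaries, at most one is active.

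Suppose that $\kappa$ is active and has level $j$. Near $x$, the factors $\gamma_p$ with $p<j$ are constant. Those with $p>j$ take values in $\exp(\R T)$, because later windows stay away from $\partial\kappa$. If $j=0$, then $\varpi$ takes values in $\mathfrak n$, and $x$ is within $3\rho\delta(\rho)$ of $W_0$. If $j\ge1$, then $\varpi$ takes values in the subalgebra $\mathfrak v+\R Y_\kappa$, and $x$ is within $3\rho\delta(\rho)$ of $[j+1,\infty)\times\partial\kappa\subset W_\kappa\cap W_*$. The claim holds in both cases.

Suppose that no cap is active. Then $\gamma$ is constant near $x$ unless $|\rho-j-1|\le\delta(\rho)$ for some $j\ge1$. In that case the factors before $\gamma_j$ are constant near $x$, and those after it are trivial. If $\theta$ lies in a window $\kappa$ of level $j$, then $\varpi=Y_\kappa\,d\chi_j$ and $(j+1,\theta)\in W_\kappa$. If not, then $\varpi=R_jT\,d\chi_j$ and $(j+1,\theta)\in W_*$. This proves the claim.

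Write $\varpi=\sum_\alpha\varpi_\alpha$ according to root spaces. The Maurer--Cartan form of the lift $\gamma\exp u_\lambda$ is
\[
\Theta=du_\lambda+\Xi,\qquad\Xi=\sum_\alpha e^{-\alpha(u_\lambda)}\varpi_\alpha .
\]
Translated to $\fp$ by this lift, the tension field is $\operatorname{div}\Theta_\fp+\operatorname{tr}[\Theta_{\mathfrak k},\Theta_\fp]$. Since $u_\lambda$ is harmonic and $\fa\subset\fp$,
\begin{equation}\label{e3.7}
|\tau(F_\lambda)|\le C\big(|\nabla\Xi|+|\Xi||du_\lambda|+|\Xi|^2\big).
\end{equation}

On $B_1$ we have
\[
|\varpi|\le C\lambda^{1/2},\qquad|\nabla\varpi|\le C\lambda^{3/2},\qquad|du_\lambda|\le C\lambda(1+\lambda\rho)^{k-1}.
\]
Moreover $\alpha(u_\lambda)\ge c(\lambda\rho)^k-C$ on the support of $\varpi_\alpha$. For $\lambda\rho>3$ this follows from the claim and \eqref{e3.4}, and for $\lambda\rho\le3$ it holds because $u_\lambda$ is bounded there. Now \eqref{e3.7} gives the first estimate.

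Outside $B_1$, at most $\rho+1$ factors of $\gamma$ are nontrivial, and $\|\operatorname{Ad}\gamma_j^{\pm1}\|\le CR_j^C$. The cutoff functions involved have first and second covariant derivatives $O(e^{C\rho}\delta^{-4})$. By \eqref{e2.3},
\[
|\varpi|+|\nabla\varpi|\le C\Lambda_{b+3},\qquad|du_\lambda|\le C\lambda^k\Lambda_b .
\]
For large $\lambda$, the claim and \eqref{e3.4} give $\alpha(u_\lambda)\ge c\lambda^km$ on the support of $\varpi_\alpha$. Thus $|\tau(F_\lambda)|\le C\lambda^k\Lambda_{b+3}^2e^{-c\lambda^km}$. Since $\Lambda_{b+3}^2\le Ce^m$ and $m\ge1$, the second estimate follows.
\end{proof}

\begin{lemma}\label{l3.4}
For all large $\lambda$ there is a harmonic map $f_\lambda:M\to\Omega$ with
\begin{equation}\label{e3.8}
d_\Omega(f_\lambda,F_\lambda)\le C\lambda^{-1/2}(1+\lambda\rho)^{2-n}+C\lambda^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Hamilton \cite{Ha}, there is a harmonic map $f^{(j)}:\overline{B_j}\to\Omega$ equal to $F_\lambda$ on $\partial B_j$. Since $\Omega$ is simply connected and nonpositively curved,
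\[
\Delta\,d_\Omega(f^{(j)},F_\lambda)\ge-|\tau(F_\lambda)|
\]
in the sense of distributions \cite{SY}, \cite{DW}. The maximum principle gives $d_\Omega(f^{(j)},F_\lambda)\le\cG|\tau(F_\lambda)|$.

We estimate this potential by Lemma \ref{l3.3}, using $\cG(x,x')\le C|x-x'|^{2-n}$. After the substitution $y=\lambda x'$, the contribution of $B_1$ is at most
\[
C\lambda^{-1/2}\int_{\R^n}|\lambda x-y|^{2-n}e^{-|y|}\,dy\le C\lambda^{-1/2}(1+\lambda\rho)^{2-n}.
\]
The rest contributes at most $C/\lambda$, since $e^{-m}$ is bounded and integrable on $M$.

Cheng's estimate \cite{Ch} states that a harmonic map $f:B(x,1)\to\Omega$ satisfies
\begin{equation}\label{e3.9}
|df(x)|\le C\sup_{B(x,1)}d_\Omega(f,f(x)).
\end{equation}
With elliptic regularity, it shows that a subsequence of $f^{(j)}$ converges smoothly on compact sets. The limit satisfies \eqref{e3.8}.
\end{proof}

\begin{lemma}\label{l3.5}
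For some large $\lambda$, $df_\lambda(0)$ has rank $n_2$.
\end{lemma}

\begin{proof}
We use the variable $y=\lambda x$ and multiply the metric by $\lambda^2$. As $\lambda\to\infty$ the metric tends to the Euclidean one, and
\[
U_\lambda(y):=\lambda^ku(y/\lambda)\to P(y)H_0,\qquad\lambda u'(y/\lambda)\to\ell(y),
\]
all smoothly on compact sets. Define $\fp$-valued functions $J_\lambda$ and $\tilde J_\lambda$ by
\[
f_\lambda=\exp(U_\lambda)\exp(\lambda^{-1/2}J_\lambda)\cdot0,\qquad F_\lambda=\exp(U_\lambda)\exp(\lambda^{-1/2}\tilde J_\lambda)\cdot0 .
\]
Put $c_i=\beta_i(H_0)>0$. By \eqref{e3.5}, $\tilde J_\lambda$ converges locally uniformly to
\[
\tilde J=\ell+\sum_{i=1}^{n_1}e^{-c_iP}\xi_i\overline V_i,
\]
where $\xi_i$ is the limit of $\chi(|y|-2)(\chi_{\kappa_i^+}-\chi_{\kappa_i^-})(y/\lambda)$. The function $\xi_i$ is odd in $y_i$, nonnegative for $y_i>0$, and equal to $1$ at $t\mathbf e_i$ for $t\ge3$. The exponential map of $\Omega$ does not decrease distances, so \eqref{e3.8} gives
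\[
|J_\lambda-\tilde J_\lambda|\le C(1+|y|)^{2-n}+C\lambda^{-1/2}.
\]

The maps $f_\lambda$ and $\exp(U_\lambda)\cdot0$ are harmonic and locally uniformly bounded in the variable $y$. Hence all their derivatives are locally uniformly bounded. Their difference in coordinates therefore solves a linear elliptic system with locally uniformly smooth coefficients, and it is locally $O(\lambda^{-1/2})$. By Schauder estimates, a subsequence of $J_\lambda$ converges in $C^2_{\mathrm{loc}}$ to a function $J$ which represents a Jacobi field along $\exp(PH_0)\cdot0$. Translation by $\exp\fa$ is parallel along the flat $\exp(\fa)\cdot0$, so
\[
\Delta J=|\nabla P|^2(\operatorname{ad}H_0)^2J\quad\text{on }\R^n,\qquad J-\tilde J\to0\ \text{ at infinity}.
\]
The $\fa$-component of $J-\ell$ is harmonic and tends to zero, hence vanishes. The component $J_i=\langle J,\overline V_i\rangle$ satisfies
\[
\Delta J_i=c_i^2|\nabla P|^2J_i,\qquad J_i-e^{-c_iP}\xi_i\to0\ \text{ at infinity}.
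\]
Since $P$ is even in $y_i$, the even part of $J_i$ in $y_i$ solves the same equation and tends to zero. It vanishes by the maximum principle. So $J_i=0$ on $\{y_i=0\}$, and the maximum principle then gives $J_i\ge0$ on $\{y_i>0\}$. Also $J_i(t\mathbf e_i)\to\infty$ as $t\to\infty$, because $P(\mathbf e_i)<0$. By Hopf's lemma, $dJ_i(0)$ is a positive multiple of $dy_i$.

By the choice of $\ell$, it follows that $dJ(0)$ has rank $n_2$. The same holds for $dJ_\lambda(0)$ for large $\lambda$ in the subsequence. Since $dU_\lambda(0)=0$, this is the rank of $df_\lambda(0)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1.3}.}

\begin{proof}
Fix $\lambda$ as in Lemma \ref{l3.5} and put $f=f_\lambda$. Constants may now depend on $\lambda$. A harmonic map between real analytic manifolds is real analytic, so Lemma \ref{l3.5} gives Part (ii).

Use a $K$-invariant Hermitian norm on the ambient space of $\Omega$. Its maximum on $\overline\Omega$ is attained exactly on $\mathcal U(\Omega)$. Hence the pluriharmonic function $h(z)=|\zeta|^2-\operatorname{Re}\langle z,\zeta\rangle$ satisfies
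\[
\tfrac12|z-\zeta|^2\le h(z)\le|\zeta|\,|z-\zeta|,\qquad z\in\Omega .
\]
It is positive and harmonic for the Bergman metric. By \eqref{e3.8}, $d_\Omega(f,F_\lambda)$ is bounded. So Harnack's inequality and Lemma \ref{l3.2} give
\begin{equation}\label{e3.10}
|z-\zeta|\le C\Lambda_{b+1}(\rho(x))^{-1/2}\qquad\text{whenever }d_\Omega(z,f(x))\le1 .
\end{equation}

Fix $x$ and choose $g\in G$ with $g(0)=f(x)$. By \eqref{e3.10} and Cauchy's estimates, the derivatives of order $q\ge0$ of the holomorphic map $g-\zeta$ at $0$ are at most $C_q\Lambda_{b+1}(\rho)^{-1/2}$. By Lemma \ref{l3.2} and \eqref{e3.9}, $|df|\le L:=C\Lambda_b(\rho+2)$ on $B(x,1)$, and we may assume $L\ge1$. Thus $g^{-1}\circ f$ maps $B(x,1/L)$ into the closed Bergman unit ball about $0$. Rescaling and elliptic estimates give $|\nabla^q(g^{-1}\circ f)(x)|\le C_qL^q$. By the chain rule,
\[
|\nabla^q(f-\zeta)(x)|\le C_q\Lambda_b(\rho+2)^q\Lambda_{b+1}(\rho)^{-1/2}\le C_q'\Lambda_{b+1}(\rho)^{-1/4},
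\]
where the last step uses \eqref{e2.3}. This proves Part (i).
\end{proof}

\section{Proof of Theorem \ref{t1.2}}

\noindent Let $D$ be a bounded symmetric domain. Write $\rho(z)$ for the Bergman distance from $0$ to $z$, and $d(z)$ for the Euclidean distance from $z$ to $\partial D$.

\begin{lemma}\label{l4.1}
Let $w\in C^\infty(D)$. Suppose that its covariant derivatives for the Bergman metric satisfy $|\nabla^qw|\le C_{q,\nu}e^{-\nu\rho}$ for all $q,\nu\ge0$. Then the extension of $w$ by zero outside $D$ is smooth.
\end{lemma}

\begin{proof}
Fix $z\in D$. Since $D$ is convex, there is a real affine function $h$ with unit Euclidean gradient such that $h>0$ on $D$ and $h(z)=d(z)$. It is harmonic for the Bergman metric, and $h(0)\ge d(0)$. Harnack's inequality along the geodesic from $0$ to $z$ gives
\begin{equation}\label{e4.1}
d(z)\ge ce^{-C\rho(z)} .
\end{equation}
Choose $g\in\operatorname{Aut}(D)$ with $g(z)=0$. Since $g$ is bounded and holomorphic, its derivatives of order $q$ at $z$ are at most $C_qd(z)^{-q}$. Since $g$ is an isometry, the Euclidean derivatives of $w\circ g^{-1}$ at $0$ of order at most $q$ are bounded by $C_q\sum_{p\le q}|\nabla^pw(z)|$. So the Euclidean derivatives of $w$ of order $q$ are $O(d^{-q}e^{-\nu\rho})$ for every $\nu$. By \eqref{e4.1} they are $O(d^{\,\nu})$ for every $\nu$. Each of them, extended by zero, is therefore differentiable at every point of $\partial D$ with zero differential. The lemma follows by induction on the order.
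\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1.2}.}

\begin{proof}
With its Bergman metric, $D$ is a homogeneous Cartan--Hadamard manifold of real dimension at least four. Let $f:D\to\Omega$ be the map given by Theorem \ref{t1.3}. It satisfies Part (ii). Lemma \ref{l4.1}, applied to the components of $f-\zeta$, gives Part (i). Since $f(z)\to\zeta\in\partial\Omega$ as $z\to\partial D$, the map is proper. If $f$ were holomorphic or anti-holomorphic, the maximum principle would give $f\equiv\zeta$, contrary to $f(D)\subset\Omega$. This proves Part (iii).
\end{proof}

\section{Remarks on the Ball and on $\mathbf I(3,q)$}

\noindent\textbf{First}, the hypothesis on the rank of the target cannot be dropped. In rank one a boundary point has small convex neighborhoods, in contrast with the scarcity of convex sets in higher rank found by Kleiner and Leeb \cite{KL}.

\begin{corollary}\label{c5.1}
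Let $M$ be as in Theorem \ref{t1.3}, let $\Omega$ be any bounded symmetric domain, and let $\zeta\in\mathcal U(\Omega)$. There is a harmonic map $f:M\to\Omega$ with $f(x)\to\zeta$ as $x\to\infty$ if and only if no irreducible factor of $\Omega$ has rank one.
\end{corollary}

\begin{proof}
A map into a product is harmonic exactly when its components are, and the \v{S}ilov boundary of a product is the product of the \v{S}ilov boundaries. By Theorem \ref{t1.3}, it remains to exclude the case where $\Omega$ is a ball.

Suppose that $f$ exists in this case, and let $U$ be the intersection of $\Omega$ with a small Euclidean ball about $\zeta$. The curvature of $\Omega$ is negatively pinched. The union $U'$ of the geodesic segments with endpoints in $U$ is quasiconvex with a uniform constant, and its distance from $f(0)$ tends to infinity as $U$ shrinks. In pinched negative curvature, the convex hull of a quasiconvex set lies within a distance of it which depends only on the pinching and on the quasiconvexity constant \cite{An}, \cite[\S2.5]{Bo}. So for small $U$ the closed convex hull $A$ of $U'$ does not contain $f(0)$. But $d_\Omega(f,A)$ is subharmonic and vanishes outside a compact set. Hence it vanishes identically, a contradiction.
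\end{proof}

\noindent\textbf{Second}, for some targets of rank three the boundary map can be an embedding. Let $\mathbf I(p,q)$ be the domain of complex $p\times q$ matrices of operator norm less than one.

\begin{corollary}\label{c5.2}
Every bounded symmetric domain $D\subset\C^s$, $s\ge2$, has a proper harmonic embedding into $\mathbf I(3,s+2)$ which extends to a smooth embedding of a neighborhood of $\overline D$ and is neither holomorphic nor anti-holomorphic.
\end{corollary}

\begin{proof}
Let $f:D\to\mathbf I(2,2)$ be given by Theorem \ref{t1.2}, extended by $\zeta$ outside $D$. Choose $c>0$ with $c\overline D\subset\mathbf I(1,s)$. The holomorphic map $z\mapsto cz$ is harmonic, and the block diagonal embedding of $\mathbf I(2,2)\times\mathbf I(1,s)$ in $\mathbf I(3,s+2)$ is totally geodesic. Hence
\[
z\longmapsto\begin{bmatrix}f(z)&0\\0&cz\end{bmatrix}
\]
is harmonic. The first block makes it proper and neither holomorphic nor anti-holomorphic. The second block makes it an embedding.
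\end{proof}

When $D$ is irreducible of rank at least three, this example lies in the range of Theorem \ref{t1.1}. When the rank of $D$ is at least four, that theorem shows that there is no proper holomorphic map from $D$ to $\mathbf I(3,s+2)$ at all.

\end{document}
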